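\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Tight Lower Bounds for Max Entropy Algorithms\\ for the Asymmetric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max entropy rounding entered the study of the traveling salesman problem through the $O(\log n/\log\log n)$-approximation algorithm of Asadpour, Goemans, M\k{a}dry, Oveis Gharan, and Saberi for the asymmetric TSP, which samples a spanning tree. Singh and Vishnoi later proposed sampling cycle covers instead, and left the performance of their algorithm open. We determine the approximation ratios of both algorithms up to constant factors: they are $\Theta(\log n/\log\log n)$ and $\Theta(\log n)$. The first lower bound holds on instances with a unique LP optimum and integrality gap $1+o(1)$, even for the best of $\exp(n^{0.99})$ samples. The second holds for every distribution on cycle covers with the LP marginals. Both hold however the resulting Eulerian graph is shortcut. Thus neither algorithm is a constant-factor approximation.
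\end{abstract}

\section{Introduction}

An instance of the asymmetric traveling salesman problem (ATSP) consists of a set $V$ of $n$ cities and a cost $c(u,v)\ge 0$ for each ordered pair of cities. The costs satisfy the triangle inequality, but $c(u,v)$ may differ from $c(v,u)$. We seek a directed Hamiltonian cycle, or \emph{tour}, of minimum cost, and we write $\OPT$ for this cost. In \emph{graph ATSP}, the costs are the distances in an unweighted, strongly connected digraph.

In 1982, Frieze, Galbiati, and Maffioli \cite{FGM82} gave a $\log_2 n$-approximation algorithm. It finds a cheapest cycle cover, keeps one vertex from each cycle, and repeats. The first asymptotic improvement came almost thirty years later, from Asadpour, Goemans, M\k{a}dry, Oveis Gharan, and Saberi \cite{AGMOS17}. They begin with the following relaxation, which we call the \emph{Subtour LP}:
\begin{equation}\label{LP}
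\begin{aligned}
\min\quad & \sum_{u\ne v} c(u,v)\,x(u,v)\\
\text{s.t.}\quad & x(\delta^-(v))=x(\delta^+(v))=1, && \forall\, v\in V,\\
& x(\delta^-(S))\ge 1, && \forall\, \emptyset\ne S\subsetneq V,\\
& x\ge 0.
\end{aligned}
\end{equation}
Here $\delta^-(S)$ and $\delta^+(S)$ are the sets of arcs entering and leaving $S$, and $x(F)$ is the sum of $x$ over $F$. After directions are dropped, $\frac{n-1}{n}x$ lies in the spanning tree polytope. Their algorithm samples a tree from the distribution of maximum entropy with these marginals, orients it, and completes it to an Eulerian digraph as cheaply as possible. We call this the \emph{tree algorithm}. With high probability the sampled tree is $O(\log n/\log\log n)$-\emph{thin}, meaning that it exceeds the LP value of no cut by more than this factor. It follows that the tour costs $O(\log n/\log\log n)\cdot\OPT$.

Singh and Vishnoi \cite[Section 4]{SV14} proposed a second use of max entropy. Their \emph{cycle cover algorithm} follows Frieze et al., but in each round it solves \eqref{LP} and samples a cycle cover from the max entropy distribution whose marginals are the LP solution. Its expected cost is at most $\log_2 n\cdot\OPT$. They left its worst-case performance open, including the possibility that it is a constant-factor approximation.

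Constant factors have since been reached by other methods, first for graph ATSP by Svensson \cite{Sve15} and then in general by Svensson, Tarnawski, and V\'egh \cite{STV20}. The constant was improved by Traub and Vygen \cite{TV22,TV25} and is now below 15 \cite{Vyg26}. Recent preprints \cite{OAI26} also prove the strong thin tree conjecture constructively, so a well-chosen tree can be completed to a tour within a constant factor of optimal. None of this tells us how the two max entropy algorithms perform. There is reason to ask, since for the symmetric TSP it was a finer analysis of max entropy sampling that broke the $\frac32$ barrier \cite{KKO24}.

It is well known that a sampled tree need not be much thinner than the bound above. For example, a uniform spanning tree of the complete graph typically has a vertex of degree about $\ln n/\ln\ln n$ \cite{Moo68}; see \cite{OG13,AO15} for more on sampling and thin trees. But a tree that is not thin can still lead to a cheap tour. The overloaded cut may be inexpensive to repair, or shortcutting may remove the expense. Moreover, the algorithm only rounds optimal extreme points, which are sparse. We know of no earlier example in which it starts from such a point and returns a tour whose ratio to the optimum is unbounded.

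We prove that the known guarantees of both algorithms are tight up to constant factors.

\begin{theorem}\label{thm:tree}
For each $\eta\in(0,1)$ there is an infinite family of ATSP instances with the following properties. The Subtour LP has a unique optimum, of value $(1-o(1))\OPT$. If the tree algorithm samples at most $\exp(n^{1-\eta})$ trees, then with probability at least $1-\exp(-n^{1-\eta})$, every tour that it can produce from any of them costs
\[
\Omega\!\left(\eta\,\frac{\log n}{\log\log n}\right)\cdot\OPT .
\]
The same bound holds for graph ATSP when ties are broken suitably.
\end{theorem}

\begin{theorem}\label{thm:cover}
There is an infinite family of ATSP instances on which the cycle cover algorithm always returns a tour of cost at least $(1-o(1))\log_7 n\cdot\OPT$. This holds for every choice of optimal LP solutions, of cycle covers in their supports, of the vertices kept, and of the shortcutting.
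\end{theorem}

Our starting point is the work of Jin, Klein, and Williamson \cite{JKW23}, who showed that the max entropy algorithm for the \emph{symmetric} TSP has ratio at least $\frac{11}{8}$. They use a ring of small gadgets, a variant of the $k$-donut of Boyd and Seb\H{o} \cite{BS21}, with a metric under which a fractional point is optimal although a perfect tour exists. The tight sets of this point split the distribution into independent local choices, and the algorithm must pay to repair what those choices leave behind.

We take this idea to the directed setting, where a local mistake can force an extra trip around the entire ring. For Theorem~\ref{thm:tree}, a single gadget in which the tree uses $k-1$ parallel arcs forces $k-1$ trips. Our gadgets are not tight sets, so exact independence is lost. We replace it with an entropy argument, which shows that most gadgets make this mistake with probability $k^{-O(k)}$ whatever happens elsewhere. For Theorem~\ref{thm:cover}, tight sets do separate the gadgets. Each gadget strands a cycle, and we nest the gadgets so that this recurs for logarithmically many rounds.

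The algorithm of Asadpour et al.\ matches the marginals only approximately. Theorem~\ref{thm:tree} covers both their procedure and the exact distribution; see Lemma~\ref{lem:variants}. Unlike the bound in \cite{JKW23}, ours do not depend on an unfavorable Eulerian tour.

Lower bounds for particular TSP algorithms go back to Rosenkrantz, Stearns, and Lewis \cite{RSL77} and to Cornu\'ejols and Nemhauser \cite{CN78}. The logarithmic bound for the algorithm of Frieze et al.\ is known to be tight (see \cite{Bla08,TV25}), but that algorithm does not use the Subtour LP. Bidirected fractional paths and recursive constructions both appear in the integrality gap examples of Charikar, Goemans, and Karloff \cite{CGK06}. For the symmetric max entropy algorithm, \cite{JKW26} gives an upper bound of $\frac{10}{7}$ on a class of instances containing those of \cite{JKW23}.

\section{Directed $k$-Donuts}\label{sec:donut}

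We define the instance together with its LP solution. Throughout Sections \ref{sec:donut}--\ref{sec:shortcut}, $k\ge4$ and $N\ge3$ are integers and $n=6kN$.

\begin{defn}[Directed $k$-Donut]\label{def:donut}
There are $N$ \emph{ladders}, indexed modulo $N$. Each has vertices $a_1,\dots,a_{2k}$, its \emph{$a$-rail}, and $b_1,\dots,b_{2k}$, its \emph{$b$-rail}. For $1\le i\le 2k-1$, let
\[
x(a_i,a_{i+1})=x(b_{i+1},b_i)=1-\frac{\lceil i/2\rceil}{k},
\qquad
x(a_{i+1},a_i)=x(b_i,b_{i+1})=\frac{\lfloor i/2\rfloor}{k}.
\]
The \emph{rungs} are the arcs $(a_{i+1},b_i)$ for $1\le i\le 2k$, where $a_{2k+1}$ means $a_1$. Each rung has value $1/k$.

Two directed \emph{connecting paths}, each with $k$ new interior vertices, lead from each ladder to the next. One runs from $b_1$ to the next $a_1$, and the other from $b_{2k}$ to the next $a_{2k}$. Their arcs have value $1$. All other arcs have value $0$. The \emph{directed $k$-donut} $G$ consists of the arcs of positive value.
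\end{defn}

See Figure~\ref{fig:ladder}. The point $x$ satisfies the degree constraints. For $1<i<2k$, vertex $a_i$ receives $(1-\lfloor i/2\rfloor/k)+\lfloor i/2\rfloor/k=1$ and sends $(1-\lceil i/2\rceil/k)+(\lceil i/2\rceil-1)/k+1/k=1$. Each of $a_1,a_{2k}$ receives $1$ from a connecting path and nothing from its rail, and sends $(1-1/k)+1/k$. The same calculation with arcs reversed applies to the $b$-rail.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth,v/.style={circle,fill=black,inner sep=1.6pt}]
\foreach \i in {1,...,8}{
  \node[v,label=above:{$a_{\i}$}] (a\i) at (\i,1.3) {};
  \node[v,label=below:{$b_{\i}$}] (b\i) at (\i+1,0) {};
}
\foreach \i/\j in {1/2,3/4,5/6,7/8}{\draw[dashed] (a\i)--(a\j); \draw[dashed] (b\i)--(b\j);}
\foreach \i/\j in {2/3,4/5,6/7}{\draw[very thick,red] (a\i)--(a\j); \draw[very thick,red] (b\i)--(b\j);}
\foreach \i/\j in {2/1,4/3,6/5,8/7}{\draw[->,thick,dotted] (a\i)--(b\j);}
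\foreach \i/\j in {3/2,5/4,7/6}{\draw[->,very thick,dotted,red] (a\i)--(b\j);}
\draw[->,thick,dotted] (a1) .. controls (0,-1.7) and (7.5,-1.3) .. (b8);
\draw[->,thick] (0.2,1.3)--(a1);
\draw[->,thick] (8.8,1.3)--(a8);
\draw[->,thick] (b1)--(1.3,0);
\draw[->,thick] (b8)--(9.8,0);
\end{tikzpicture}
\caption{One ladder for $k=4$, with the ends of its four connecting paths. Solid edges have $y_e=1$, dashed edges have $y_e=1-1/k$, and the dotted rungs have $y_e=1/k$. The red edges form the set $P_j$ of Definition~\ref{def:bad}.}
\label{fig:ladder}
\end{figure}

Let $y_{uv}=x(u,v)+x(v,u)$, and let $E$ be the set of undirected edges with $y_e>0$. We write $\delta(S)$ and $E(S)$ for the edges of $E$ with one and with two endpoints in $S$. The degree constraints give
\begin{equation}\label{eq:degree}
y(E(S))=|S|-\tfrac12\,y(\delta(S)).
\end{equation}
There are three kinds of edges. Rungs have $y_e=1/k$. The rail edges $a_ia_{i+1}$ and $b_ib_{i+1}$ with $i$ odd are \emph{soft}, and have $y_e=1-1/k$. All remaining edges are \emph{hard}, and have $y_e=1$. Rungs and soft edges together are called \emph{fractional}. Let $\Gamma_j$ be the set of edges inside ladder $j$; it has $4k$ fractional and $2k-2$ hard edges.

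The edges other than rungs form $N$ disjoint cycles $C_1,\dots,C_N$ of length $6k$ that cover $V$. Cycle $C_j$ consists of the $b$-rail of ladder $j$, two connecting paths, and the $a$-rail of ladder $j+1$. In particular $|E|=8kN$. We say that $S$ \emph{splits} a cycle or a ladder if it contains some but not all of its vertices.

\begin{claim}\label{cl:cuts}
Let $\emptyset\ne S\subsetneq V$. Then $y(\delta(S))\ge2$. If $y(\delta(S))<3$, then $S$ or $V\setminus S$ is a proper subset of the vertices of a single cycle $C_j$.
\end{claim}
\begin{proof}
A split cycle contributes at least $2(1-1/k)\ge\frac32$ to $y(\delta(S))$. If two consecutive cycles are unsplit and lie on opposite sides of the cut, the rungs between them contribute $2$.

Suppose $y(\delta(S))<3$. Then at most one cycle is split. If none were, the side would change at least twice around the donut, giving $y(\delta(S))\ge4$. So exactly one cycle is split, and since $\frac32+2>3$, all the others lie on one side. This proves the second statement. After complementing we may assume that $S$ is a proper subset of that cycle. Then $E(S)$ is a forest, so $y(E(S))\le|S|-1$, and \eqref{eq:degree} gives $y(\delta(S))\ge2$.
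\end{proof}

Since $x(\delta^-(S))=\frac12y(\delta(S))$, the point $x$ is feasible for \eqref{LP}. We consider two cost functions, the second a small perturbation of the first.

\begin{defn}[Costs]
Let $d(u,v)$ be the number of arcs on a shortest path from $u$ to $v$ in $G$. Let $w(u,v)=2$ if $uv$ is a hard edge, and $w(u,v)=3$ otherwise. Let $\pi(v)=1$ if $v$ is some $a_i$ or $b_i$ with $i$ odd, and $\pi(v)=0$ otherwise. Define
\[
c(u,v)=d(u,v)+\tfrac1n\bigl(w(u,v)+\pi(u)-\pi(v)\bigr).
\]
\end{defn}

We have $d<c\le d+4/n$. The $\pi$ terms cancel in the triangle inequality and $2+2>3$, so $c$ satisfies the triangle inequality \emph{strictly} on distinct vertices.

\begin{prop}\label{prop:instance}
The point $x$ is the unique optimum of \eqref{LP} for $c$, and hence an extreme point. It is also optimal for $d$. For both cost functions, the LP value is at least $n$ and $\OPT\le n+5$.
\end{prop}

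The proof is in Appendix~\ref{app}. The next claim is the reason that a local mistake is expensive. A multiset of arcs is \emph{balanced} if in-degree equals out-degree at every vertex.

\begin{claim}\label{cl:winding}
A balanced multiset of arcs on $V$ that contains $r$ rungs of one ladder costs at least $rn/6$, under either $d$ or $c$.
\end{claim}
\begin{proof}
It suffices to consider $d$. Replace each arc by a shortest path in $G$. This keeps the balance, the cost, and the $r$ rungs. Now partition $V$ into $N(k+2)$ cyclically ordered layers: an $a$-rail, a $b$-rail, then $k$ pairs of vertices on connecting paths, and so on. Each arc of $G$ stays within a layer or goes to the next one. By balance, the same number of arcs leaves every layer, and this number is at least $r$. So there are at least $rN(k+2)\ge rn/6$ arcs.
\end{proof}

\subsection{The Tree Algorithm on the Directed $k$-Donut}

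Given positive weights $\lambda_e$, the \emph{$\lambda$-uniform distribution} picks a spanning tree $T$ of $(V,E)$ with probability proportional to $\prod_{e\in T}\lambda_e$. We denote it by $\mu$ and its marginals by $q_e=\mathbb P[e\in T]$. Algorithm~\ref{alg:tree} is the algorithm of \cite{AGMOS17}, who draw $O(\log n)$ samples in Step 3.

\begin{algorithm}[h]
\caption{The Tree Algorithm}\label{alg:tree}
\begin{algorithmic}[1]
\State Find an optimal extreme point $x$ of \eqref{LP}. Let $z_{uv}=\frac{n-1}{n}(x(u,v)+x(v,u))$.
\State Compute weights $\lambda$ on the support of $z$ whose marginals $q$ approximate $z$.
\State Sample $\lambda$-uniform trees, orient each edge in its cheaper direction, and keep the cheapest tree $\vec T$.
\State Find a cheapest multiset $J$ of arcs on $V$ such that $\vec T\uplus J$ is balanced.
\State Take an Eulerian tour of $\vec T\uplus J$ and shortcut it.
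\end{algorithmic}
\end{algorithm}

There are several ways to carry out Step 2, and we need only a property that they share.

\begin{defn}[Admissible Weights]
Weights $\lambda\in(0,1]^E$ are \emph{admissible} if $q_e\le 2z_e$ for all $e$, and $q_e\ge z_e$ whenever $\lambda_e<1$.
\end{defn}

\begin{lemma}\label{lem:variants}
Let $0<\epsilon\le1$. Each of the following is $\lambda$-uniform for some admissible $\lambda$:
\begin{enumerate}
\item the max entropy distribution with marginals exactly $z$;
\item the max entropy distribution subject to $q\le(1+\epsilon)z$;
\item the distribution computed by the iterative procedure of \cite{AGMOS17} with tolerance $\epsilon$.
\end{enumerate}
\end{lemma}

We prove this in Appendix~\ref{app}. From now on $\lambda$ is any admissible weight vector, and $\gamma_e=\ln\lambda_e\le0$. We next describe the local mistake.

\begin{defn}[Bad Ladder]\label{def:bad}
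Let $I=\{2,4,\dots,2k-2\}$. In ladder $j$, let $P_j$ be the set of edges on the $k-1$ vertex-disjoint paths $a_i\,a_{i+1}\,b_i\,b_{i+1}$ for $i\in I$, and let
\[
Q_j=\{a_{i+1}a_{i+2},\ b_{i-1}b_i : i\in I\}.
\]
Ladder $j$ is \emph{bad} for a tree $T$ if $P_j\subseteq T$ and $Q_j\cap T=\emptyset$.
\end{defn}

The set $P_j$ consists of $k-1$ rungs and all the hard edges of $\Gamma_j$. By Claim~\ref{cl:winding}, a rung and its reverse together cost at least $n/6$, so Step 3 orients each rung from the $a$-rail to the $b$-rail. The same claim now shows that if some ladder is bad, then $\vec T\uplus J$ costs at least $(k-1)n/6$ for every choice of $J$. The condition on $Q_j$ will be used to control shortcutting.

\section{Analyzing the Performance of the Tree Algorithm}\label{sec:analysis}

In this section we show that some ladder is very likely to be bad. We do not compute $\lambda$. Instead we show that $\mu$ has low entropy, and that $z$ can be moved in many directions without leaving the spanning tree polytope. Together these facts force the weights within a typical ladder to be close to one another. This is a localized form of the argument by which Singh and Vishnoi \cite{SV14} bound the dual variables of a max entropy program.

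\begin{claim}\label{cl:entropy}
The entropy $H(\mu)=-\sum_T\mu(T)\ln\mu(T)$ is at most $17N\ln k$.
\end{claim}
\begin{proof}
Encode $T$ by the set $X(T)$ consisting of the rungs in $T$ and the non-rung edges missing from $T$. There are $n$ non-rung edges and $|T|=n-1$, so if $T$ has $r$ rungs then $|X(T)|=2r+1$. By admissibility, $\mathbb E[r]\le 2kN\cdot\frac2k=4N$. Hence $\mathbb E|X(T)|\le9N$.

Let $\nu$ be the distribution on subsets of $E$ that includes each edge independently with probability $1/k$. Since relative entropy is nonnegative,
\[
H(\mu)\le \mathbb E\bigl[-\ln\nu(X(T))\bigr]\le 9N\ln k+8kN\ln\frac{k}{k-1}\le 9N\ln k+11N\le17N\ln k. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:room}
Let $\Delta\in\mathbb R^E$ vanish on the hard edges and satisfy $|\Delta_e|\le\frac1{16k}$ for all $e$ and $\Delta(\Gamma_j)=0$ for all $j$. Then $z+\Delta$ lies in the spanning tree polytope of $(V,E)$.
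\end{claim}
\begin{proof}
Clearly $0\le z+\Delta\le1$ and $(z+\Delta)(E)=n-1$. By Edmonds' description of the polytope \cite{Edm71}, it remains to show that $(z+\Delta)(E(S))\le|S|-1$ for all $\emptyset\ne S\subsetneq V$.

A ladder that is not split by $S$ contributes $0$ to $\Delta(E(S))$. A split ladder contributes at most the sum of its positive entries, which is at most $\frac12\cdot4k\cdot\frac1{16k}=\frac18$. A split ladder also contributes at least $\frac34$ to $y(\delta(S))$, because either one of its rail edges is cut or all of its rungs are. Therefore $\Delta(E(S))\le\frac16y(\delta(S))$. By Claim~\ref{cl:cuts}, there are three cases.

\textbf{Case 1:} $y(\delta(S))\ge3$. Since $z\le y$, equation \eqref{eq:degree} gives $(z+\Delta)(E(S))\le|S|-\frac13y(\delta(S))\le|S|-1$.

\textbf{Case 2:} $S$ is a proper subset of a cycle $C_j$. Then $E(S)$ is a forest, and the inequality follows from $z+\Delta\le1$.

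\textbf{Case 3:} $V\setminus S$ is a proper subset of a cycle $C_j$. At most two ladders are split, so $\Delta(E(S))\le\frac14$. Also $|S|-1\ge n-6k\ge\frac23n$. By \eqref{eq:degree} and Claim~\ref{cl:cuts},
\[
z(E(S))\le\left(1-\tfrac1n\right)(|S|-1)\le|S|-1-\tfrac23 . \qedhere
\]
\end{proof}

Let $t_j\le 0$ be a median of the values $\gamma_e$ over the $4k$ fractional edges of ladder $j$. Define the \emph{spread} of the ladder as
\[
s_j=\sum_{e\in\Gamma_j\text{ fractional}}|\gamma_e-t_j|.
\]

\begin{lemma}\label{lem:spread}
At least $N/2$ ladders have $s_j\le544\,k\ln k$.
\end{lemma}
\begin{proof}
In each ladder, set $\Delta_e=\frac1{16k}$ on the $2k$ fractional edges with the largest $\gamma_e$, and $\Delta_e=-\frac1{16k}$ on the other $2k$. Set $\Delta_e=0$ on hard edges. Then $\gamma\cdot\Delta=\frac1{16k}\sum_js_j$.

Let $Z=\sum_Te^{\gamma(T)}$. Taking expectations in $\ln\mu(T)=\gamma(T)-\ln Z$ gives $\ln Z=\gamma\cdot q+H(\mu)$. Admissibility gives $\gamma_e(q_e-z_e)\le0$ for every $e$. By Claim~\ref{cl:room}, $z+\Delta$ is a convex combination of spanning trees, so
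\[
\gamma\cdot(z+\Delta)\le\max_T\gamma(T)\le\ln Z=\gamma\cdot q+H(\mu)\le\gamma\cdot z+H(\mu).
\]
Thus $\sum_js_j\le16k\,H(\mu)\le272\,Nk\ln k$ by Claim~\ref{cl:entropy}. The lemma follows from Markov's inequality.
\end{proof}

Hard edges may have very large weights, which does no harm because $P_j$ contains all those of $\Gamma_j$. We need only that their weights are not too small.

\begin{claim}\label{cl:hard}
For every $j$, $\ \sum_{e\in\Gamma_j\text{ hard}}\max\{t_j-\gamma_e,0\}\le2s_j+2k\ln6$.
\end{claim}
\begin{proof}
Consider the $2k-2$ squares $a_{i+1}\,a_{i+2}\,b_{i+1}\,b_i$ for $1\le i\le2k-2$. Each has one hard edge and three fractional edges. Each hard edge of $\Gamma_j$ lies on exactly one of these squares, and each fractional edge on at most two. So it suffices to prove, for a square with hard edge $e$ and fractional edges $f_1,f_2,f_3$, that
\[
t_j-\gamma_e\le\ln6+\sum_{i=1}^3|\gamma_{f_i}-t_j|.
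\]
This is clear if $\gamma_e=0$. Otherwise $q_e\ge z_e\ge\frac12$ by admissibility. If $T$ contains $e$, then $T-e+f_i$ is a spanning tree for some $i$. For fixed $i$ this exchange is injective, and it multiplies the probability of the tree by $\lambda_{f_i}/\lambda_e$. Hence $\frac12\le q_e\le\sum_i\lambda_e/\lambda_{f_i}$, which gives $\gamma_e\ge\min_i\gamma_{f_i}-\ln6$.
\end{proof}

We can now prove the statement that takes the place of independence.

\begin{lemma}\label{lem:local}
Suppose $s_j\le544\,k\ln k$. Conditioned on any possible value $F$ of $T\setminus\Gamma_j$, ladder $j$ is bad with probability at least $k^{-1640k}$.
\end{lemma}
\begin{proof}
Call $\sigma\subseteq\Gamma_j$ a \emph{completion} if $F\cup\sigma$ is a spanning tree. All completions have the same size, and $\sigma$ has conditional probability proportional to $e^{\gamma(\sigma)}$. Let $\sigma_0$ be a most likely completion. Its conditional probability is at least $2^{-6k}$.

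The forest $F$ touches the ladder only at $a_1,a_{2k},b_1,b_{2k}$, and the paths of $P_j$ avoid these four vertices. So $F\cup P_j$ is a forest. Next, $\Gamma_j\setminus Q_j$ connects all vertices of the ladder, since it contains the path
\[
a_1,\ a_2,a_3,b_2,b_3,\ a_4,a_5,b_4,b_5,\ \dots,\ a_{2k-2},a_{2k-1},b_{2k-2},b_{2k-1},\ b_{2k}
\]
and the rungs $a_2b_1$ and $a_{2k}b_{2k-1}$. As $F\cup\sigma_0$ connects $V$, so does $F\cup(\Gamma_j\setminus Q_j)$. Therefore there is a completion $\sigma_1$ with $P_j\subseteq\sigma_1\subseteq\Gamma_j\setminus Q_j$, and this completion makes the ladder bad.

The set $\sigma_0\setminus\sigma_1$ contains no hard edge, and $|\sigma_0|=|\sigma_1|$. By Claim~\ref{cl:hard},
\[
\gamma(\sigma_1)-\gamma(\sigma_0)=\sum_{e\in\sigma_1\setminus\sigma_0}(\gamma_e-t_j)-\sum_{e\in\sigma_0\setminus\sigma_1}(\gamma_e-t_j)\ge-3s_j-2k\ln6 .
\]
So $\sigma_1$ has conditional probability at least $2^{-6k}\,6^{-2k}\,k^{-1632k}\ge k^{-1640k}$.
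\end{proof}

Whether a ladder is bad depends only on its own edges. Applying Lemma~\ref{lem:local} in turn to the ladders given by Lemma~\ref{lem:spread}, we obtain
\begin{equation}\label{eq:prob}
\mathbb P[\text{no ladder is bad}]\le\bigl(1-k^{-1640k}\bigr)^{N/2}\le\exp\bigl(-\tfrac12Nk^{-1640k}\bigr).
\end{equation}

\section{Shortcutting}\label{sec:shortcut}

We have seen that a bad ladder makes the Eulerian digraph expensive. It remains to show that shortcutting does not recover the loss. We allow the most general form of shortcutting: take any Eulerian tour and keep any one occurrence of each vertex.

\begin{lemma}\label{lem:shortcut}
Suppose some ladder is bad for $T$. Under the costs $c$, every tour that Steps 4 and 5 can produce from $T$ costs at least $(k-1)n/6$. The same holds under $d$ if ties in Steps 3 and 4 are broken suitably.
\end{lemma}
\begin{proof}
Consider $c$ first, and let $i\in I$. The edges $a_ia_{i+1}$ and $b_ib_{i+1}$ have $d$-cost $1$ in both directions, so the $\pi$ terms orient them toward the larger index. Thus $\vec T$ contains the directed path $a_i\to a_{i+1}\to b_i\to b_{i+1}$. The only other edges of $E$ at $a_{i+1}$ and $b_i$ belong to $Q_j$, where $j$ is the bad ladder. So each of these two vertices has exactly one entering and one leaving arc in $\vec T$.

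No vertex has both an entering and a leaving arc in $J$. Otherwise we could replace $(u,v)$ and $(v,u')$ by $(u,u')$, or delete both if $u=u'$, and the cost would strictly decrease. At $a_{i+1}$ and $b_i$ the in-degree and out-degree of $J$ are equal, so they are zero.

Every Eulerian tour therefore visits $a_{i+1}$ and $b_i$ exactly once, one right after the other, and every shortcutting keeps the rung between them. The final tour contains $k-1$ rungs of one ladder, and Claim~\ref{cl:winding} gives the bound.

For $d$, orient the hard rail edges as above, and take $J$ to be a cheapest multiset with as few arcs as possible. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For each $k\ge4$, let $N=\lceil k^{1641k/\eta}\rceil$. Since $k^k\ge24k$,
\[
\tfrac12Nk^{-1640k}\ge\tfrac12k^kN^{1-\eta}\ge12kN^{1-\eta}\ge2n^{1-\eta}.
\]
By \eqref{eq:prob} and a union bound, with probability at least $1-\exp(-n^{1-\eta})$ every sampled tree has a bad ladder. In that case Lemma~\ref{lem:shortcut} and Proposition~\ref{prop:instance} show that every resulting tour costs at least
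\[
\frac{(k-1)n}{6(n+5)}\cdot\OPT=\Omega(k)\cdot\OPT.
\]
Finally, $k\le\ln n\le\frac{1642}{\eta}k\ln k$, so $k\ge\frac{\eta}{1642}\cdot\frac{\ln n}{\ln\ln n}$. The statements about the LP follow from Proposition~\ref{prop:instance}. For graph ATSP we use the costs $d$ and let Step 1 return $x$.
\end{proof}

\section{Nested Donuts and the Cycle Cover Algorithm}

We now turn to Algorithm~\ref{alg:cover}, due to Singh and Vishnoi. A \emph{cycle cover} of $W$ is a collection of vertex-disjoint directed cycles, each of length at least two, that covers $W$. Each round at least halves $|W|$ and has expected cost at most $\OPT$, which gives the upper bound of $\log_2n$. For the lower bound we use only that the sampled cover lies in the support of $x$.

\begin{algorithm}[h]
\caption{The Cycle Cover Algorithm}\label{alg:cover}
\begin{algorithmic}[1]
\State Set $W=V$ and $A=\emptyset$.
\While{$|W|>1$}
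\State Find an optimal solution $x$ of \eqref{LP} on the vertex set $W$.
\State Sample a cycle cover of $W$ from the max entropy distribution with marginals $x$; add it to $A$.
\State Replace $W$ by a set consisting of one vertex from each cycle of the cover.
\EndWhile
\State Take an Eulerian tour of $A$ and shortcut it.
\end{algorithmic}
\end{algorithm}

\subsection{The Structure of the Instance}

Our gadget comes from a small donut with no tour. Let $K^\circ$ be the digraph on $\mathbb Z_6$ with arcs $(i,i+2)$ and $(i,i+3)$. It consists of two directed triangles joined by three 2-cycles. Let $K$ be the digraph on $\{0,\dots,6\}$ obtained by redirecting the two arcs that enter $0$ to a new vertex $6$. The proof of the first part below is the classical forcing argument of Rankin \cite{Ran48}.

\begin{claim}\label{cl:gadget}
Every cycle cover of $K^\circ$ contains a cycle that avoids $0$. Every nonempty set $L\subseteq\{1,\dots,6\}$ is entered by at least two arcs of $K$.
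\end{claim}
\begin{proof}
If a cover uses $(i,i+2)$, it cannot use $(i-1,i+2)$, so it uses $(i-1,i+1)$. Hence it consists of the two triangles or of the three 2-cycles.

For the second part, ignore directions in $K^\circ$. A cut that splits both triangles has at least four edges. So does a cut that splits exactly one, since it also splits a 2-cycle. The cut between the triangles has six edges. As $K^\circ$ is balanced, at least two arcs leave each nonempty proper subset of $\mathbb Z_6$. Apply this to $\{0,\dots,5\}\setminus L$; the arcs that leave this set in $K^\circ$ enter $L$ in $K$. The only case not covered is $L=\{6\}$, which is immediate.
\end{proof}

\begin{defn}[Nested Donut]
For $h\ge5$, let $V=\{1,\dots,h\}\times\{0,\dots,6\}^h$, so that $n=h\cdot7^h$. Let $\rank(v)\in\{1,\dots,n\}$ be the position of $v$ in lexicographic order. A \emph{block} is the set of all vertices with a given nonempty prefix, and it has \emph{level} $\ell$ if it has $7^\ell$ vertices. The $h$ blocks of level $h$ are the \emph{clusters}. A block $X$ of positive level has seven \emph{children} $X_0,\dots,X_6$, indexed by the next coordinate. For $u\ne v$, define:
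\begin{itemize}
\item $c_0(u,v)=(j-i)\bmod h$, where $u$ is in cluster $i$ and $v$ is in cluster $j$;
\item $c_1(u,v)$ as $\rank(v)$ times the number of blocks that contain $v$ but not $u$;
\item $c_2(u,v)=1$ if $u\in X_i$ and $v\in X_j$ for some block $X$ and some $i\ne j$ such that $(i,j)$ is not an arc of $K$, and $c_2(u,v)=0$ otherwise.
\end{itemize}
The cost function in this section is
\[
c=Dc_0+Mc_1+c_2+B,
\]
where $M\ge1$ is chosen below, $B$ is the maximum of $Mc_1+c_2$ over all arcs, and $D=2Bn$.
\end{defn}

The function $c_0$ satisfies the triangle inequality and $c-Dc_0$ takes values in $[B,2B]$, so $c$ satisfies it too. Visiting the vertices in lexicographic order shows that
\begin{equation}\label{eq:opt}
\OPT\le hD+2Bn=(h+1)D.
\end{equation}

Let $W$ be a set that meets every cluster. When discussing the LP on $W$, we identify a block $X$ with $X\cap W$, and we write $\first(X)$ for its vertex of least rank. Call a feasible solution \emph{orderly} if both of the following hold:
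\begin{enumerate}
\item For each nonempty block $X$, the arcs entering $X$ have total value $1$, and those of positive value end at $\first(X)$.
\item Arcs of positive value between clusters go from a cluster to the next one, modulo $h$.
\end{enumerate}
The tour of $W$ in lexicographic order is orderly. The cut constraints imply that every feasible $x$ has
\[
c_0(x)\ge h\qquad\text{and}\qquad c_1(x)\ge\sum_{X\text{ nonempty}}\rank(\first(X)),
\]
and both are equalities exactly when $x$ is orderly.

There are finitely many sets $W$, and each LP has finitely many extreme points. So we can choose $M$ such that, at every extreme point that is not orderly, the total slack in these two inequalities exceeds $n/M$. Since $D\ge M$ and $0\le c_2(x)\le n$, such a point costs more than any orderly solution. It follows that \emph{every optimal solution is orderly, and minimizes $c_2$ among orderly solutions}.

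\subsection{Analyzing the Number of Rounds}

\begin{lemma}\label{lem:usesK}
Suppose $W$ meets every cluster and every child of a block $X$, and let $x$ be optimal for $W$. If an arc of positive value goes from $X_i$ to $X_j$ with $i\ne j$, then $(i,j)$ is an arc of $K$.
\end{lemma}
\begin{proof}
We reroute $x$ along $K$. For $u\in X_i$, let $\alpha(u)$ be the value of the arcs from $u$ that leave $X_i$. For $v\notin X$, let $\beta(v)$ be the value of the arcs from $X$ to $v$. Since $x$ is orderly, $\alpha$ sums to $1$ over each child, and $\beta$ sums to $1$. Obtain $x'$ by deleting every arc that leaves a child of $X$, and then setting
\begin{align*}
x'(u,\first(X_j))&=\tfrac12\alpha(u) &&\text{for each arc $(i,j)$ of $K$ and each $u\in X_i$,}\\
x'(u,v)&=\alpha(u)\beta(v) &&\text{for $u\in X_6$ and $v\notin X$.}
\end{align*}
In both $x$ and $x'$, the child $X_0$ receives its unit from outside $X$, and every other child $X_j$ receives its unit at $\first(X_j)$ from the other children. Arcs leaving $X$ keep their heads, and only their tails move within $X$. So $x'$ satisfies the degree constraints and the two conditions for being orderly.

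Next we check the cut constraint for $\emptyset\ne S\subsetneq W$. Since $x'$ is a circulation, we may complement $S$ and assume that $\first(X)\notin S$. Let $L$ be the set of indices $i$ such that $S$ meets $X_i$.

\textbf{Case 1:} $L=\emptyset$. The value entering $S$ has not changed.

\textbf{Case 2:} $\first(X_i)\notin S$ for some $i\in L$. In $x$, at least one unit enters $S\cap X_i$, and all of it comes from $X_i\setminus S$. These arcs have not changed.

\textbf{Case 3:} $L\ne\emptyset$ and $\first(X_i)\in S$ for all $i\in L$. Then $0\notin L$, because $\first(X_0)=\first(X)$. By Claim~\ref{cl:gadget}, two arcs of $K$ enter $L$, and together they bring one unit into $S$.

Thus $x'$ is feasible and orderly. For $v\notin X$, the cost $c_2(u,v)$ is the same for all $u\in X$. So $c_2(x)-c_2(x')$ is the total value of the arcs that violate the lemma. By optimality of $x$, this value is zero.
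\end{proof}

\begin{lemma}\label{lem:rounds}
For $1\le\ell\le h+1$, at the start of round $\ell$ the set $W$ meets every block of level $\ell-1$. The cover chosen in this round has a cycle that contains $h$ arcs between clusters.
\end{lemma}
\begin{proof}
The first statement is trivial for $\ell=1$. Suppose it holds for $\ell$. Then $W$ meets every cluster, so round $\ell$ takes place and $x$ is orderly. For each nonempty block $Y$, the arcs of positive value entering $Y$ are exactly those entering $\first(Y)$. Hence the cover enters and leaves $Y$ exactly once. In particular it has exactly one arc from each cluster to the next, and these $h$ arcs lie on one cycle.

Now suppose $\ell\le h$, and let $X$ be a block of level $\ell$. By Lemma~\ref{lem:usesK}, the arcs of the cover between children of $X$ correspond to arcs of $K$. Exactly one enters each of $X_1,\dots,X_6$. At most one leaves each child, and none leaves $X_6$, so exactly one leaves each of $X_0,\dots,X_5$. Identifying $6$ with $0$, we get a cycle cover of $K^\circ$, which by Claim~\ref{cl:gadget} has a cycle avoiding $0$. No arc of the cover leaves the union of the corresponding children. So an entire cycle of the cover lies in $X$, and whichever of its vertices is kept, the next set $W$ meets $X$.
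\end{proof}

\subsection{Shortcutting the Cycles}

We call the $h+1$ cycles given by Lemma~\ref{lem:rounds} the \emph{long cycles}, and their arcs between clusters the \emph{long arcs}. There are $h(h+1)$ long arcs, each of cost at least $D$. We show that the final tour pays for nearly all of them.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Cycles chosen in the same round are disjoint, and each cycle meets those of later rounds only in its kept vertex. So the incidence graph between the vertices and the cycles of $A$ is a tree. Deleting the arcs of a cycle $C$ therefore leaves one component for each vertex $u$ of $C$, which we call the \emph{branch} of $C$ at $u$. Exactly one arc of $A$ enters each branch and exactly one leaves it. Hence every Eulerian tour, and every shortcutting of it, visits these branches one at a time in the cyclic order of $C$.

Call a branch of a long cycle \emph{occupied} if it contains another long cycle. Consider the smallest subtree of the incidence tree that contains all $h+1$ long cycles. The number of occupied branches is the sum of their degrees in this subtree. Every other node of the subtree has degree at least two, so this sum is at most $2(h+1)-2=2h$.

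Call a long arc $(u,v)$ of a long cycle $C$ \emph{clean} if the branches of $C$ at $u$ and $v$ are both unoccupied. An occupied branch affects at most two long arcs, so at least $h(h+1)-4h$ arcs are clean. For each of them, consider the segment of the final tour from $u$ to $v$. It stays within these two branches, and by the triangle inequality it costs at least $D$.

These segments have no arc in common. For two clean arcs of the same cycle $C$, this holds because the tour visits the vertices of $C$ in order. If $C'$ is a different long cycle, then $C'$ and all of its unoccupied branches lie within an occupied branch of $C$, which the segments of $C$ avoid.

The final tour thus costs at least $(h(h+1)-4h)D$, which by \eqref{eq:opt} is at least $(h-4)\OPT$. Since $n=h\cdot7^h$, we have $h-4=(1-o(1))\log_7n$.
\end{proof}

The proof also tolerates approximate sampling. If in each round the cover leaves the support of $x$ with probability at most $\epsilon$, then the bound holds with probability at least $1-(h+1)\epsilon$.

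\section{Conclusion}

We have shown that the max entropy algorithms of Asadpour et al.\ and of Singh and Vishnoi have approximation ratios $\Theta(\log n/\log\log n)$ and $\Theta(\log n)$. We have not determined the leading constants, and we made no attempt to optimize those in Theorem~\ref{thm:tree}.

The two algorithms fail for different reasons. The cycle cover algorithm fails for every distribution with the LP marginals, whereas our bound for trees uses the form of the max entropy distribution. It would be interesting to know whether some other distribution on trees with marginals exactly $z$ always gives a constant factor. The instances in Theorem~\ref{thm:cover} also use costs of very different sizes, and we do not know whether the same bound holds for graph ATSP.

\appendix
\section{The LP Optimum and the Max Entropy Weights}\label{app}

Here we give the two proofs deferred from Section~\ref{sec:donut}, in the notation of that section.

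\begin{proof}[Proof of Proposition~\ref{prop:instance}]
Let $x'$ be feasible for \eqref{LP}, and let $y'_{uv}=x'(u,v)+x'(v,u)$. The entries of $x'$ sum to $n$. So $d(x')\ge n$, with equality exactly when $x'$ is supported on $G$. The $\pi$ terms contribute nothing to $c(x')$, and $w(x')=3n-\sum_{e\text{ hard}}y'_e$. The cut constraint for the endpoints of $e$ gives $y'_e\le1$. Hence $x$ minimizes both $d$ and $w$, and every optimum $x'$ for $c$ is supported on $G$ and has $y'_e=1$ on all hard edges.

We show that such an $x'$ equals $x$. Each ladder vertex is incident to one hard edge and two fractional edges, and $y'$ sums to $1$ on the latter two. The fractional edges of a ladder form the single cycle
\[
a_1,a_2,b_1,b_2,\ a_3,a_4,b_3,b_4,\ \dots,\ a_{2k-1},a_{2k},b_{2k-1},b_{2k},\ a_1,
\]
which alternates between soft edges and rungs. So all rungs of the ladder have the same value. Two units enter the $a$-rail and can leave only along its $2k$ rungs, so this value is $1/k$. Thus $y'=y$, and $x'$ agrees with $x$ on the rungs and the connecting paths. Each rail is a path, so flow conservation determines $x'(u,v)-x'(v,u)$ on each of its edges. Together with $y'=y$, this gives $x'=x$.

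To bound $\OPT$, cover each ladder by the two directed paths
\[
a_1,a_2,b_1\qquad\text{and}\qquad a_{2k},a_{2k-1},\dots,a_3,b_2,b_3,\dots,b_{2k}.
\]
With the connecting paths, these form two disjoint cycles of $G$ that cover $V$. Adding $(a_2,a_3)$ and $(a_3,a_2)$ in one ladder gives a spanning closed walk with $n+2$ arcs. Shortcutting it yields a tour of cost at most $n+2$ under $d$, and at most $n+5$ under $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variants}]
We use two known facts. First, if $z$ is in the relative interior of the spanning tree polytope, then the max entropy distribution with marginals $z$ is $\lambda$-uniform for some positive $\lambda$ \cite{AGMOS17}. Second, under a $\lambda$-uniform distribution, the indicators of two distinct edges have nonpositive covariance \cite[Chapter 4]{LP16}.

Our $z$ is positive on $E$ and satisfies $z(E(S))\le(1-\frac1n)(|S|-1)<|S|-1$ for $2\le|S|<n$. So it lies in the relative interior. Scaling the weights from the first fact so that the largest is $1$ proves part 1.

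For part 2, the distribution from part 1 has full support and satisfies $q\le(1+\epsilon)z$ strictly. By Lagrangian duality, the maximizer gives $T$ probability proportional to $\exp(-\sum_{e\in T}\theta_e)$, where $\theta\ge0$ and $\theta_e>0$ only if $q_e=(1+\epsilon)z_e$. Take $\lambda_e=e^{-\theta_e}$.

The procedure in part 3 starts with all weights equal to $1$. While some edge has $q_e>(1+\epsilon)z_e$, it lowers $\lambda_e$ until $q_e=(1+\epsilon/2)z_e$. The derivative of $q_f$ with respect to $\ln\lambda_e$ is the covariance of the two indicators. By the second fact, such a step does not decrease the marginal of any edge $f\ne e$. So an edge whose weight has ever been lowered keeps $q_e\ge(1+\epsilon/2)z_e$ from then on. At termination we also have $q\le(1+\epsilon)z\le2z$.
\end{proof}

\end{document}
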